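# A short proof of the persistence of minimal Lagrangian and J‑minimal submanifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lotay and Pacini proved that a compact minimal Lagrangian in a negative Kähler–Einstein manifold persists, uniquely, under small Kähler–Einstein deformations. They proved the same for $J$-minimal submanifolds of Kähler manifolds with negative Ricci curvature. We obtain both results from one application of the contraction principle. The equation to be solved, $\xi=0$, is not elliptic. We replace it by the equivalent equation $(1+\delta d)\xi=0$, which is still of second order and whose linearisation is the identity plus a weighted Hodge Laplacian. Neither Moser's theorem nor the Lagrangian neighbourhood theorem is needed.

## 1. Introduction

Let $(M,J,g)$ be a Kähler manifold of complex dimension $n$, with Kähler form $\omega=g(J\cdot,\cdot)$ and Ricci form $\rho=\mathrm{Ric}(J\cdot,\cdot)$. Let $L$ be a closed $n$-manifold. An immersion $f:L\to M$ is *totally real* if $f_*TL\cap Jf_*TL=0$. It is *$J$-minimal* if it is also a critical point of the $J$-volume, whose definition is recalled in §2.

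Fix $a\in(0,1)$, a smooth immersion $\iota:L\to M$ and a compact neighbourhood $K$ of $\iota(L)$. For a second smooth Kähler structure $(J',g')$, put
$$\varepsilon=\|J'-J\|_{C^5(K)}+\|g'-g\|_{C^5(K)}.$$

**Theorem A.** *Suppose that $(J,g)$ is Kähler–Einstein with negative Einstein constant and that $\iota$ is minimal Lagrangian. Then $\iota$ has a $C^{2,a}$-neighbourhood $\mathcal N$ with the following property. For every Kähler–Einstein structure $(J',g')$ with $\varepsilon$ small enough, $\mathcal N$ contains a smooth immersion $\iota'$ that is minimal Lagrangian for $(J',g')$. Every immersion in $\mathcal N$ that is minimal Lagrangian for $(J',g')$ is a reparametrisation of $\iota'$.*

**Theorem B.** *Suppose that $\mathrm{Ric}<0$ along $\iota(L)$ and that $\iota$ is $J$-minimal. Then $\iota$ has a $C^{2,a}$-neighbourhood $\mathcal N$ with the following property. For every Kähler structure $(J',g')$ with $\varepsilon$ small enough, $\mathcal N$ contains a smooth immersion $\iota'$ that is $J$-minimal for $(J',g')$. Every immersion in $\mathcal N$ that is $J$-minimal for $(J',g')$ is a reparametrisation of $\iota'$.*

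In both theorems the $C^{2,a}$-distance from $\iota'$ to $\iota$ is $O(\varepsilon)$.

### Previous results

For $n=2$, Theorem A is due to Lee [7], who also treated branched surfaces and large deformations. Her argument uses a fact specific to that dimension: closed totally real minimal surfaces in negative Kähler–Einstein surfaces are Lagrangian.

In all dimensions, Theorem A is the main theorem of Lotay and Pacini [8, Theorem 5.2]. They also proved Theorem B when $J'=J$ and $[\omega']=[\omega]$ [8, Theorems 5.5 and 5.6]. I know of no other proof in general dimension. Besides the implicit function theorem, theirs has five ingredients.

1. The two structures are joined by a path, and Moser's theorem carries $\iota$ to a family of Lagrangians for the varying Ricci forms.
2. The Lagrangian neighbourhood theorem, applied along this family, parametrises nearby Lagrangians by closed 1-forms.
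3. The Maslov form $\xi$ is linearised using the Grassmannian of totally real planes and computations from [9, 10].
4. The linearisation is inverted on closed forms. This is short in the Einstein case. In general they use an auxiliary elliptic operator, its adjoint, and a further argument to return to closed forms.
5. For smoothness in Theorem B, the Maslov forms are shown to stay exact, and the implicit function theorem is applied again, to a scalar equation.

### What is new

The proof below removes ingredients 1, 2 and 5. It reduces 3 to a few lines and 4 to the positivity of $1+\Delta$.

The idea is to let the equation enforce the Lagrangian condition. Since $d\xi=f^*\rho$ contains only first derivatives of $f$, the expression
$$(1+\delta d)\xi=\xi+\delta(f^*\rho)$$
is of second order in $f$, for any codifferential $\delta$ on $L$. It has the same zeros as $\xi$, and it is elliptic on arbitrary small graphs over $\iota$. Existence, uniqueness and smoothness all follow from this one equation.

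The statement is also slightly more general than in [8]. No path of structures is required, and in Theorem B both the complex structure and the Kähler class may vary. Section 4, which is not needed for the theorems, uses the same idea to answer a regularity question from [8] when the Ricci tensor is definite.

The $J$-volume and the Maslov form come from Borrelli [2] and Lotay–Pacini [9]. The identities in Lemma 1 are known [8, 9, 10], with Lagrangian versions in [3, 4, 11]; we prove them from scratch. A term of type $d^*d$ is added to the *linearised* operator in [8, Proposition 4.5], and a related expression for the mean curvature appears in [9, §2.2]. Our step is to add such a term to the nonlinear equation, in the spirit of DeTurck's trick [5].

### Tools

We use two standard facts about linear second-order elliptic systems; see [1, Appendix] and [6].

* **(E1)** On a closed manifold, a formally self-adjoint elliptic operator with smooth coefficients that is injective on smooth sections is an isomorphism $C^{2,a}\to C^{0,a}$.
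* **(E2)** A $C^{2,a}$ solution of an elliptic system whose coefficients and right-hand side are $C^{k,a}$ is locally $C^{k+2,a}$.

We regard $TM$ as a Hermitian bundle, with $i$ acting as $J$. From Kähler geometry we use only that the Levi-Civita connection $\nabla$ is unitary and torsion-free, and that the induced connection on $\Lambda^n_{\mathbb C}TM$ has curvature $-i\rho$.

## 2. The Maslov form

Let $f:L\to M$ be a totally real $C^2$ immersion. In local coordinates on $L$, the vectors $\partial_jf$ form a complex basis of $f^*TM$. Hence
$$s=\partial_1f\wedge\dots\wedge\partial_nf$$
is a nowhere vanishing local section of $f^*\Lambda^n_{\mathbb C}TM$. Define a real 1-form $\xi=\xi[f]$ and a positive density $\mu=\mu[f]$ by
$$\nabla s=(d\log|s|-i\xi)\otimes s,\qquad \mu=|s|\,|dx|.\tag{1}$$
A change of coordinates multiplies $s$ by a real Jacobian. So $\xi$ and $\mu$ are globally defined, and they are natural under reparametrisation. They are the *Maslov form* and the *$J$-volume density*. The *$J$-volume* of $f$ is $\int_L\mu$.

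Explicitly, if $\nabla_k\partial_jf=\sum_l C^l_{kj}\,\partial_lf$ with complex coefficients, then
$$\xi(\partial_k)=-\operatorname{Im}\sum_j C^j_{kj}.\tag{2}$$
In particular, $\xi$ is affine in the second derivatives of $f$.

For a vector field $Y$ on $L$, write $\operatorname{div}_\mu Y=\sum_j\partial_jY^j+Y\log|s|$ for its divergence with respect to $\mu$.

**Lemma 1.**

(a) *If $f$ is smooth, then $d\xi=f^*\rho$.*

(b) *Let $f_t$ be a smooth family with $f_0=f$ and initial velocity $Jf_*Y$. Then at $t=0$,*
$$\dot\mu=\xi(Y)\,\mu,\qquad \dot\xi=-d\operatorname{div}_\mu Y-(f^*\mathrm{Ric})(Y,\cdot).$$

(c) *If $f$ is a $C^2$ Lagrangian immersion with mean curvature vector $H$, then $\xi(X)=-g(H,Jf_*X)$.*

*Proof.* (a) The curvature $-if^*\rho$ is the exterior derivative of the connection form in (1).

(b) Put $F(x,t)=f_t(x)$ and regard $s$ as a section of $F^*\Lambda^n_{\mathbb C}TM$. Its connection form is $d\log|s|-i(\xi[f_t]+\phi\,dt)$ for some real function $\phi$. As in (a), $d(\xi[f_t]+\phi\,dt)=F^*\rho$. Contracting with $\partial_t$ at $t=0$ gives
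$$\dot\xi-d\phi=\rho(Jf_*Y,f_*\cdot)=-(f^*\mathrm{Ric})(Y,\cdot).$$
Since $\nabla$ is torsion-free and complex linear, at $t=0$ we have
$$\nabla_t\partial_jf=\nabla_j(Jf_*Y)=i\Big(\nabla_Y\partial_jf+\sum_k(\partial_jY^k)\,\partial_kf\Big).$$
By the Leibniz rule and (1),
$$\nabla_ts=i\Big(\nabla_Ys+\sum_j(\partial_jY^j)\,s\Big)=\big(\xi(Y)+i\operatorname{div}_\mu Y\big)s.$$
Thus $\partial_t\log|s|=\xi(Y)$ and $\phi=-\operatorname{div}_\mu Y$, which proves both formulas.

(c) We suppress $f_*$. A local orthonormal frame $e_j$ of $TL$ is a unitary frame of $f^*TM$, and $e_1\wedge\dots\wedge e_n=\pm s/|s|$. Since $J$ maps tangent vectors to normal vectors,
$$-\xi(X)=\sum_j g(\nabla_Xe_j,Je_j)=\sum_j g(\nabla_{e_j}X,Je_j)=\sum_j g(JX,\nabla_{e_j}e_j)=g(JX,H).\qquad\square$$

Every variation field along $f$ has the form $f_*X+Jf_*Y$, and tangential variations do not change the $J$-volume. So by (b), **$f$ is $J$-minimal if and only if $\xi[f]=0$**. As in [8], this Euler–Lagrange equation is also the meaning of $J$-minimality for $C^{2,a}$ immersions.

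## 3. Proofs of the theorems

### Proof of Theorem B

We first fix some data using the *unperturbed* structure. The tensor $h=-\iota^*\mathrm{Ric}$ is a Riemannian metric on $L$. Let $\alpha^\sharp$ be the vector field $h$-dual to a 1-form $\alpha$. Put $\mu=\mu[\iota]$, and let $\delta$ be the formal adjoint of $d$ for the inner product
$$\langle\alpha,\beta\rangle=\int_L h(\alpha,\beta)\,\mu$$
on forms. It differs from the codifferential of $h$ by a term of order zero. On 1-forms, $\delta\alpha=-\operatorname{div}_\mu\alpha^\sharp$.

The graph of a small 1-form $\alpha$ is
$$f_\alpha(x)=\exp_{\iota(x)}\big(J\iota_*\alpha^\sharp(x)\big).$$
Being totally real is an open condition, so $f_\alpha$ is a totally real immersion for $J'$ when $\|\alpha\|_{C^1}$ and $\varepsilon$ are small. Let $\xi'$ and $\rho'$ denote the Maslov and Ricci forms for $(J',g')$, and define
$$\boxed{\ \Psi'(\alpha)=\xi'[f_\alpha]+\delta\big(f_\alpha^*\rho'\big).\ }$$
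Write $\Psi$ for this operator when $(J',g')=(J,g)$. By (2), in local coordinates
$$\Psi'(\alpha)=A'(x,\alpha,\partial\alpha)\,\partial^2\alpha+B'(x,\alpha,\partial\alpha).\tag{3}$$
Here $A'$ and $B'$ are fixed smooth functions of $(x,\alpha,\partial\alpha)$ and of the 3-jet of $(J',g')$ at $f_\alpha(x)$. We write $A,B$ for the coefficients of $\Psi$.

**Step 1: $\Psi'(\alpha)=0$ if and only if $\xi'[f_\alpha]=0$.** For smooth $\alpha$, Lemma 1(a) gives
$$\big\langle\Psi'(\alpha),\,\xi'[f_\alpha]\big\rangle=\|\xi'[f_\alpha]\|_{L^2}^2+\|f_\alpha^*\rho'\|_{L^2}^2.$$
Both sides are continuous in the $C^2$ topology, so the identity holds for $\alpha\in C^2$. If either $\Psi'(\alpha)$ or $\xi'[f_\alpha]$ vanishes, the left side is zero. Then $\xi'[f_\alpha]=0$ and $f_\alpha^*\rho'=0$, and hence also $\Psi'(\alpha)=0$. In particular, $\Psi(0)=0$.

**Step 2: the linearisation is invertible.** For smooth $\alpha$, Lemma 1(a) says that $\Psi(\alpha)=(1+\delta d)\,\xi[f_\alpha]$. Lemma 1(b), with $Y=\alpha^\sharp$, says that
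$$\tfrac{d}{dt}\big|_{t=0}\,\xi[f_{t\alpha}]=d\delta\alpha+\alpha.$$
Since $d^2=0$, the linearisation of $\Psi$ at $0$ is the differential operator
$$P=(1+\delta d)(1+d\delta)=1+d\delta+\delta d.$$
It has the principal symbol of the Hodge Laplacian of $h$. It is formally self-adjoint, and $\langle P\alpha,\alpha\rangle\ge\langle\alpha,\alpha\rangle$. By (E1), $P:C^{2,a}(T^*L)\to C^{0,a}(T^*L)$ is an isomorphism.

**Step 3: solving the equation.** Let $\mathcal B_r$ be the closed ball of radius $r$ about $0$ in $C^{2,a}(T^*L)$. By (3), for a small fixed $r$ and all small $\varepsilon$, the map $\Psi':\mathcal B_r\to C^{0,a}(T^*L)$ is continuously differentiable. The differences $A'-A$ and $B'-B$ are $O(\varepsilon)$ in $C^2$, because $\varepsilon$ controls five derivatives of the structure. Hence $\Psi'-\Psi$ and $D\Psi'-D\Psi$ are $O(\varepsilon)$, uniformly on $\mathcal B_r$.

Shrink $r$, independently of $(J',g')$, so that $\|1-P^{-1}D\Psi\|\le\frac14$ on $\mathcal B_r$. For small $\varepsilon$, the map
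$$T(\alpha)=\alpha-P^{-1}\Psi'(\alpha)$$
satisfies $\|DT\|\le\frac12$ on $\mathcal B_r$ and $\|T(0)\|\le r/2$. It is therefore a contraction of $\mathcal B_r$. So $\Psi'$ has exactly one zero $\alpha'$ in $\mathcal B_r$, and
$$\|\alpha'\|_{C^{2,a}}\le2\|T(0)\|=O(\varepsilon).$$
By Step 1, $\iota'=f_{\alpha'}$ is the unique graph $f_\alpha$ with $\alpha\in\mathcal B_r$ that is $J$-minimal for $(J',g')$.

**Step 4: smoothness.** Read $\Psi'(\alpha')=0$ as a linear system for $\alpha'$, using (3). Its leading coefficients are within $O(\varepsilon)$ of $A(x,0,0)$, which are those of $P$. So the system is elliptic for small $\varepsilon$. If $\alpha'\in C^{k+1,a}$ with $k\ge1$, then the coefficients and right-hand side are $C^{k,a}$, and (E2) gives $\alpha'\in C^{k+2,a}$. By induction, $\iota'$ is smooth.

**Step 5: uniqueness.** It remains to recall why every immersion near $\iota$ is a reparametrised graph. Since $\iota$ is totally real, the map $E(\alpha_x)=\exp_{\iota(x)}(J\iota_*\alpha_x^\sharp)$ is a local diffeomorphism near the zero section of $T^*L$. So any $f$ that is $C^{2,a}$-close to $\iota$ can be written as $E\circ\tilde f$, with $\tilde f:L\to T^*L$ close to the zero section in $C^{2,a}$. The projection $\varphi:L\to L$ of $\tilde f$ is close to the identity, hence a diffeomorphism. Then $f=f_\alpha\circ\varphi$, where the 1-form $\alpha=\tilde f\circ\varphi^{-1}$ is $C^{2,a}$-small.

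Choose $\mathcal N$ so that $\alpha\in\mathcal B_r$ for every $f\in\mathcal N$. For small $\varepsilon$ we have $\iota'\in\mathcal N$. If $f\in\mathcal N$ is $J$-minimal for $(J',g')$, then so is $f_\alpha$. Step 3 gives $\alpha=\alpha'$, that is, $f=\iota'\circ\varphi$. $\square$

### Proof of Theorem A

By Lemma 1(c), minimal Lagrangians are $J$-minimal. So Theorem B applies to $\iota$, and it provides $\mathcal N$, $\iota'$ and the uniqueness statement.

For small $\varepsilon$ we have $\rho'=\lambda'\omega'$ with $\lambda'<0$. By Lemma 1(a),
$$\lambda'\,\iota'^*\omega'=d\xi'[\iota']=0.$$
Thus $\iota'$ is Lagrangian, and it is minimal by Lemma 1(c). $\square$

## 4. A by-product: regularity

Lotay and Pacini remark, before Theorem 5.6 of [8], that it is unclear whether $J$-minimal submanifolds are automatically smooth. The same device settles this for $C^{2,a}$ immersions when the Ricci tensor is definite.

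**Proposition 2.** *Let $f$ be a $J$-minimal immersion of class $C^{2,a}$, and suppose that $\mathrm{Ric}$ is definite at $f(p)$. Then $f$ maps a neighbourhood of $p$ onto a smooth submanifold.*

*Proof.* By approximation, Lemma 1(a) holds for $f$ in the sense of distributions, so $f^*\rho=0$. Choose $\sigma=\pm1$ so that $-\sigma\mathrm{Ric}$ is positive at $f(p)$. A basis of $f_*T_pL$ that is orthonormal for $-\sigma\mathrm{Ric}$ is then unitary for it. Hence there are holomorphic coordinates $x+iy$ centred at $f(p)$ in which $f_*T_pL=\mathbb R^n$ and $\sigma\rho=\sum_j dy_j\wedge dx_j$ at the origin.

After a local reparametrisation, $f(x)=x+iu(x)$ with $u\in C^{2,a}$, $u(0)=0$ and $\partial u(0)=0$. Identify $u$ with the 1-form $\sum_j u_j\,dx_j$, and let $d^*$ be the Euclidean codifferential. Then $u$ solves
$$\xi[f]+\sigma\,d^*(f^*\rho)=0,$$
a system of the form (3). By (2), its second-order part at $x=0$ is $dd^*u+d^*du=-\sum_j\partial_j^2u$. So the system is elliptic near $0$, and $u$ is smooth there as in Step 4. $\square$
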